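\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\bag}{\mathsf{bag}}
\newcommand{\edges}{\mathsf{edges}}
\newcommand{\lvl}{\mathsf{level}}
\newcommand{\Build}{\mathsf{Build}}
\newcommand{\Repair}{\mathsf{Repair}}
\newcommand{\un}{{\textstyle\bigcup}}

\title{Dynamic Treewidth without Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Korhonen [FOCS 2025] showed how to maintain a $9$-approximate tree decomposition of a fully dynamic $n$-vertex graph of treewidth at most $k$, together with any dynamic program on it, in $2^{\OO(k)}\log n$ amortized time per update.
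We give a short, self-contained proof of this theorem, with all of its bounds.

We keep Korhonen's invariant that subtrees represent well-linked sets, but replace the rotations and the splay-tree analysis by a tree with fixed levels, in which a node of level $i$ has at most $2^i$ leaves.
Two short recursive procedures update this tree, and the amortized analysis consists of counting its nodes.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A \emph{tree decomposition} of a graph $G$ assigns a set $\bag(x)\subseteq V(G)$ to each node $x$ of a tree $T$, in such a way that every edge lies inside some bag, and the nodes whose bags contain any given vertex form a non-empty subtree.
Its \emph{width} is $\max_x|\bag(x)|-1$, and the least possible width is the \emph{treewidth} $\tw(G)$.
Given a decomposition of bounded width, dynamic programming solves many hard problems in linear time, including all those definable in monadic second-order logic~\cite{Cou90}.
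The \emph{dynamic treewidth} problem asks to keep such a decomposition, and the tables of the dynamic program, up to date while edges are inserted and deleted.

\paragraph{Dynamic treewidth $1$ and $2$.}
Forests can be handled in $\OO(\log n)$ time per update with link-cut trees~\cite{ST83}, topology trees~\cite{Fre85}, or top trees~\cite{AHLT05}, and this much time is needed already for connectivity queries~\cite{PD06}.
Bodlaender~\cite{Bod93} obtained logarithmic update time for treewidth~$2$ and asked for the same for every fixed treewidth.

\paragraph{Dynamic treewidth $k$.}
Goranci, R\"acke, Saranurak, and Tan~\cite{GRST21} maintained an $n^{o(1)}$-approximate decomposition of a graph of small degree in $n^{o(1)}$ time per update.
Korhonen, Majewski, Nadara, Pilipczuk, and Soko{\l}owski~\cite{KMNPS23} achieved width $6k+5$, with amortized update time $n^{o(1)}$ for fixed $k$.
Korhonen~\cite{Kor25} then answered Bodlaender's question with Theorem~\ref{thm:main} below.
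To our knowledge, that has been its only proof.
Later work on dynamic kernels reuses its routines~\cite{BHJK26}, and work on dynamic detours uses the theorem as a black box~\cite{DPRSW26}.

\paragraph{Our contribution.}
We give a simpler data structure and proof for the main theorem of~\cite{Kor25}.
In the statement, a \emph{tree decomposition automaton} is a bottom-up dynamic program, and its \emph{evaluation time} is its cost per node as a function of the width (see Section~\ref{sec:prelim}).

\begin{theorem}
\label{thm:main}
Let $G$ be an $n$-vertex graph that starts without edges and undergoes edge insertions and deletions, and let $k$ be a given integer such that $\tw(G)\le k$ throughout.
A deterministic data structure maintains a rooted binary tree decomposition of $G$ of width at most $9\,\tw(G)+8$ and depth at most $2^{\OO(k)}\log n$.
For every $q$, the initialization and the first $q$ updates take total time $2^{\OO(k)}(n+q\log n)$.

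If a tree decomposition automaton with evaluation time $\tau$ is supplied at the start, then its run on the decomposition is maintained as well, and the time bound is multiplied by $\tau(9k+8)$.
\end{theorem}

Thus the amortized cost is $2^{\OO(k)}n$ for the initialization and $2^{\OO(k)}\log n$ for an update.
As in~\cite{Kor25}, the width is bounded in terms of the treewidth of the \emph{current} graph.
Apart from balanced search trees, we use only two results without proof: the existence of balanced separators and the computation of minimum vertex cuts.

\paragraph{Our techniques.}
Korhonen maintains a tree of degree $2^{\OO(k)}$ in which the leaves below each node form a well-linked set of edges.
An update rotates the affected leaves to the root, with progress measured by one potential function.
A balancing procedure then searches for long paths along which the number of leaves drops too slowly and rebuilds them, and a second, splay-type potential~\cite{ST85} pays for this.
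Further bookkeeping bounds the number of ancestors of the nodes touched.
These steps occupy Sections~5--9 of~\cite{Kor25}.

We keep the well-linkedness and the degree bound, but fix the height of the tree once and for all.
No leaf ever changes its depth, so only the degrees need attention.
The key point (Lemma~\ref{lem:light}) is that a node of large degree has a few children whose union is well-linked and holds at most half of its leaves.
These children can be fused into one node of the same level, which lowers the number of nodes.
Lemma~\ref{lem:light} and Section~\ref{sec:ds} are the new part of this paper, and they replace all of the steps above.

The remaining ingredients are known, and we prove them in the form that we need.
The bound on the boundary of a well-linked set, the flow-based test, and the recursion that we call a splitting tree go back to Robertson and Seymour~\cite{RS95}, as does the construction of bags from boundaries~\cite{RS91}.
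The uncrossing argument is that of~\cite[Lemma~6.3]{Kor24}.
From~\cite{Kor25} we take the combination of these tools, the extra leaf for each vertex, the partition into exponentially many well-linked sets, and the idea of passing lists of edges up the tree.

We also borrow ideas from classical data structures.
Levels of nested clusters appear in topology trees~\cite{Fre85}, and splitting and fusing under a weight limit per level in weight-balanced B-trees~\cite{AV03}.
Preserving a size limit of $2^i$ by working on the smaller of two candidates is familiar from dynamic connectivity~\cite{HLT01}.
Charging a recursive merge to the nodes it destroys is the folklore analysis of merging tries.

\paragraph{Organization.}
Section~\ref{sec:outline} sketches the proof and Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:packings} contains the graph theory and Section~\ref{sec:ds} the data structure.
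We derive Theorem~\ref{thm:main} in Section~\ref{sec:td} and close with remarks in Section~\ref{sec:concl}.

\section{Outline}
\label{sec:outline}

\paragraph{The hierarchy.}
We maintain a tree whose leaves are the vertices and edges of $G$, all at level $0$, and whose root is at level $\lceil 2\log_2 n\rceil$.
The leaves below a node form its \emph{cluster}.
Every cluster is well-linked, a cluster of level $i$ has size at most $2^i$, and every node has at most $\Delta=2^{\OO(k)}$ children.
Clusters may be much smaller than their limit, and a node may have just one child.

Well-linked sets have two useful properties.
They have $\OO(k)$ boundary vertices.
Moreover, disjoint well-linked sets whose union has $b$ boundary vertices can be sorted into at most $2^b$ groups, each with a well-linked union.

\paragraph{Inserting and deleting edges.}
An update of the edge $uv$ affects only the ancestors of the leaves $u$, $v$, and $uv$, and adds at most two vertices to their boundaries.
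Going upwards, we replace each of these nodes by $2^{\OO(k)}$ nodes with well-linked clusters.
The root has an empty boundary, so it is replaced by a single node.
This creates $2^{\OO(k)}\log n$ nodes and restores everything except the degree bound.

\paragraph{Reducing the degree.}
Among more than $\Delta$ children we can find two disjoint small groups, each with at least two members and a well-linked union.
The lighter group holds at most half of the cluster of the parent, so its members can be fused without breaking the size limit.
If the fused node has too many children, we treat it in the same way.
This recursion may branch widely, but each fusion removes a node, so there are no more fusions in total than nodes created by other means.

\paragraph{The tree decomposition.}
Finally, we arrange the children of each node into a binary tree in which all boundaries have size at most $6\,\tw(G)+6$.
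This gives bags of size at most $9\,\tw(G)+9$.
One construction, the splitting tree, supplies this binary tree as well as both kinds of groups above.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Miscellaneous.}
We work on the word RAM, assume $n\ge2$, and put
\[
w=3k+3,\qquad \Delta=2\cdot4^w+1,\qquad L=\lceil 2\log_2 n\rceil .
\]
Edges are two-element sets of vertices.
A side of a bipartition may be empty.
A node of a rooted tree counts among its own ancestors and descendants.

\paragraph{Separations.}
A \emph{separation} of a graph is a pair $(Y_1,Y_2)$ of vertex sets such that every vertex and every edge lies in $Y_1$ or in $Y_2$.
Then every clique also lies in $Y_1$ or in $Y_2$.
The \emph{order} of the separation is $|Y_1\cap Y_2|$.

\begin{fact}[{\cite[Lemma~7.20]{CFK15}}]
\label{fact:sep}
For every $S\subseteq V(G)$, the graph $G$ has a separation $(Y_1,Y_2)$ of order at most $\tw(G)+1$ with $|S\setminus Y_i|\le\frac23|S|$ for $i=1,2$.
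\end{fact}

\begin{fact}[maximum flow~\cite{FF56}]
\label{fact:flow}
Given a graph and two possibly overlapping vertex sets $S_1,S_2$, one can find in polynomial time a separation $(Y_1,Y_2)$ of minimum order subject to $S_1\subseteq Y_1$ and $S_2\subseteq Y_2$.
\end{fact}

\paragraph{Tree decomposition automata.}
We use the model of~\cite{KMNPS23,Kor25}.
For a node $x$ of a rooted binary tree decomposition, $\edges(x)$ is the set of edges for which $x$ is the topmost node with both ends in its bag.
An \emph{automaton} is a procedure that computes a \emph{state} for $x$ from $\bag(x)$, $\edges(x)$, and the bags and states of the children of $x$.
The resulting assignment of states is its \emph{run}.
It has \emph{evaluation time} $\tau$ if computing one state takes time at most $\tau(\ell)$ on decompositions of width at most $\ell$.

\paragraph{Boundaries.}
Let $U=E(G)\cup\{\{v\}: v\in V(G)\}$, and call the members of $U$ \emph{elements}.
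Note that $|U|\le n^2\le 2^L$.
For $X\subseteq U$, let $V(X)$ be the set of vertices occurring in elements of $X$.
The \emph{boundary} of $X$ is $\partial X=V(X)\cap V(U\setminus X)$, and $\lambda(X)=|\partial X|$.
As $\lambda(X)=|V(X)|+|V(U\setminus X)|-n$, the function $\lambda$ is submodular and invariant under complementation.
Applying submodularity to $A,B$ and to $A,U\setminus B$ gives
\begin{equation}
\label{eq:submod}
\begin{aligned}
\lambda(A\cup B)+\lambda(A\cap B)&\le\lambda(A)+\lambda(B),\\
\lambda(A\setminus B)+\lambda(B\setminus A)&\le\lambda(A)+\lambda(B).
\end{aligned}
\end{equation}
Let $(X_1,X_2)$ be a bipartition of $X$.
Since $X_1$, $X_2$, and $U\setminus X$ partition $U$,
\begin{equation}
\label{eq:two}
\text{a vertex in one of $\partial X$, $\partial X_1$, $\partial X_2$ is in at least two of them.}
\end{equation}
Suppose that $\partial X_1\subseteq Y_1$ and $\partial X_2\subseteq Y_2$.
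By~\eqref{eq:two}, a vertex of $\partial X_i$ outside $Y_{3-i}$ lies in $\partial X$, so
\begin{equation}
\label{eq:cover}
\lambda(X_i)\le|Y_1\cap Y_2|+|\partial X\setminus Y_{3-i}|\qquad\text{for }i=1,2.
\end{equation}

\paragraph{Well-linked sets.}
A bipartition $(X_1,X_2)$ of $X$ is \emph{reducing} if $\lambda(X_1)<\lambda(X)$ and $\lambda(X_2)<\lambda(X)$.
Both sides are then non-empty.
The set $X$ is \emph{well-linked} if it has no reducing bipartition.
For instance, $X$ is well-linked if $|X|=1$ or $\lambda(X)=0$.

\begin{lemma}
\label{lem:bound}
Every well-linked set $X$ satisfies $\lambda(X)\le3\,\tw(G)+3\le w$.
\end{lemma}
\begin{proof}
Apply Fact~\ref{fact:sep} with $S=\partial X$.
Let $X_1$ consist of the elements of $X$ contained in $Y_1$, and let $X_2=X\setminus X_1$.
Then $V(X_i)\subseteq Y_i$, so~\eqref{eq:cover} gives $\lambda(X_i)\le\tw(G)+1+\frac23\lambda(X)$ for $i=1,2$.
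If $\lambda(X)>3\,\tw(G)+3$, this bipartition is reducing.
\end{proof}

\paragraph{Representation of sets.}
Let $d_X(v)$ be the number of elements of $X$ containing $v$, and let $I(X)$ be the set of edges in $X$ with both ends in $\partial X$.
We represent $X$ by its \emph{record}, which consists of the number $|X|$, the pairs $(v,d_X(v))$ for $v\in\partial X$, and the set $I(X)$.
The numbers $d_U(v)=\deg(v)+1$ are kept in an array.

The record of a disjoint union $X=X_1\cup\dots\cup X_m$ can be computed from the records of the parts, in time polynomial in their total length.
Indeed, by~\eqref{eq:two} only vertices $v\in\bigcup_j\partial X_j$ can lie in $\partial X$.
Such a vertex is on the boundary of every part in which it occurs, so adding up the stored counts gives $d_X(v)$, and $v\in\partial X$ exactly when $d_X(v)<d_U(v)$.
Finally, $V(X_j)\cap\partial X\subseteq\partial X_j$, so $I(X)$ consists of the edges of $\bigcup_jI(X_j)$ with both ends in $\partial X$.

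\section{Packings of well-linked sets}
\label{sec:packings}
A \emph{packing} is a set $F$ of pairwise disjoint, non-empty, well-linked sets, called its \emph{blocks}.
Algorithms receive a packing as a list of records.
We write $\lambda(F)$ for $\lambda(\un F)$, and call $F$ \emph{well-linked} if $\un F$ is well-linked.
A bipartition $(F_1,F_2)$ of $F$ is \emph{reducing} if $\lambda(F_i)<\lambda(F)$ for $i=1,2$.
We first show that blocks never need to be cut.

\begin{lemma}
\label{lem:test}
A packing $F$ is well-linked if and only if it has no reducing bipartition.
In time $3^{\lambda(F)}(w|F|)^{\OO(1)}$ we can find a reducing bipartition of $F$ or conclude that there is none.
\end{lemma}
\begin{proof}
A reducing bipartition of $F$ gives one of $\un F$.
Conversely, let $(X_1,X_2)$ be a reducing bipartition of $\un F$, and let $B\in F$.
As $B$ is well-linked, we may assume by symmetry that $\lambda(B\cap X_1)\ge\lambda(B)$.
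Since $B\setminus X_2=B\cap X_1$, the two inequalities~\eqref{eq:submod} give
\[
\lambda(X_1\cup B)\le\lambda(X_1)\qquad\text{and}\qquad\lambda(X_2\setminus B)\le\lambda(X_2).
\]
So we can move all of $B$ to one side and keep the bipartition reducing.
Doing this for each block in turn yields a reducing bipartition of $F$.

For the algorithm, let $K$ be the graph on $\bigcup_{B\in F}\partial B$ obtained by making each $\partial B$ a clique, and let $S=\partial(\un F)\subseteq V(K)$.
For each of the $3^{|S|}$ pairs $(S_1,S_2)$ with $S_1\cup S_2=S$, compute a separation $(Y_1,Y_2)$ of $K$ by Fact~\ref{fact:flow}.
Put $F_1=\{B\in F:\partial B\subseteq Y_1\}$ and $F_2=F\setminus F_1$, and return $(F_1,F_2)$ if it is reducing.
Note that $\partial B\subseteq Y_i$ for all $B\in F_i$, and hence $\partial(\un F_i)\subseteq Y_i$.

Suppose that $F$ has a reducing bipartition $(F_1^*,F_2^*)$.
The sets $Z_i=\bigcup_{B\in F_i^*}\partial B$ form a separation of $K$.
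In the iteration with $S_i=S\cap Z_i$, we get for $i=1,2$ that
\[
\lambda(F_i)\le|Y_1\cap Y_2|+|S\setminus Y_{3-i}|\le|Z_1\cap Z_2|+|S\setminus Z_{3-i}|\le\lambda(F_i^*)<\lambda(F).
\]
The first step is~\eqref{eq:cover}, and the second follows from the choice of $(Y_1,Y_2)$.
The third holds because $Z_1\cap Z_2$ and $S\setminus Z_{3-i}$ are disjoint subsets of $\partial(\un F_i^*)$.
So this iteration succeeds.
\end{proof}

A \emph{splitting tree} of a non-empty packing $F$ is a binary tree with root $F$, whose nodes are subsets of $F$, such that for each node $P$:
\begin{itemize}[noitemsep]
\item if $|P|=1$, then $P$ is a leaf;
\item if $P$ is not well-linked, then its children form a reducing bipartition of $P$;
\item if $|P|\ge2$ and $P$ is well-linked, then its children are $\{B\}$ and $P\setminus\{B\}$ for some $B\in P$.
\end{itemize}

\begin{lemma}
\label{lem:tree}
Let $F$ be a non-empty packing.
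\begin{enumerate}[label=(\alph*),noitemsep]
\item Every node $P$ of a splitting tree of $F$ has $\lambda(P)\le\max(\lambda(F),\,6\,\tw(G)+6)$.
\item The topmost well-linked nodes of a splitting tree partition $F$ into at most $2^{\lambda(F)}$ parts.
\item If $\lambda(F)\le2w$ and $|F|\le\Delta^2$, then a splitting tree of $F$ can be computed in time $2^{\OO(k)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If a node is not well-linked, its children have smaller $\lambda$.
If $P$ is well-linked, then by~\eqref{eq:two} and Lemma~\ref{lem:bound} both of its children have $\lambda\le\lambda(P)+\lambda(B)\le6\,\tw(G)+6$.
This proves~(a).
Leaves are well-linked, and along a path from the root $\lambda$ decreases strictly until the first well-linked node.
That node therefore has depth at most $\lambda(F)$, which proves~(b).
For~(c), apply Lemma~\ref{lem:test} at each of the $|F|-1$ internal nodes; they all have $\lambda\le2w$ by~(a).
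\end{proof}

The next lemma provides the nodes that we will fuse.

\begin{lemma}
\label{lem:light}
Given a well-linked packing $F$ with $\Delta<|F|\le\Delta^2$, we can find in time $2^{\OO(k)}$ a well-linked packing $Q\subseteq F$ with $2\le|Q|\le\Delta$ and $|\un Q|\le\frac12|\un F|$.
\end{lemma}
\begin{proof}
We first show that in any $P\subseteq F$ with $\lambda(P)\le2w$ and $|P|>4^w$ we can find a well-linked $Q\subseteq P$ with $2\le|Q|\le4^w+1$.
Compute a splitting tree of $P$.
It has more than $4^w$ leaves, so by Lemma~\ref{lem:tree}(b) it has a well-linked internal node.
Let $Q$ be a deepest one, with children $\{B\}$ and $Q'=Q\setminus\{B\}$.
The subtree at $Q'$ is a splitting tree of $Q'$ whose only well-linked nodes are its leaves.
Hence $|Q'|\le2^{\lambda(Q')}\le4^w$ by Lemma~\ref{lem:tree}(b) and~(a).

Apply this to $F$ to obtain $Q_1$.
The packing $F\setminus Q_1$ has more than $\Delta-(4^w+1)=4^w$ blocks, and $\lambda(F\setminus Q_1)\le\lambda(F)+\lambda(Q_1)\le2w$ by~\eqref{eq:two} and Lemma~\ref{lem:bound}.
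A second application therefore gives $Q_2\subseteq F\setminus Q_1$.
The sets $\un Q_1$ and $\un Q_2$ are disjoint, so one of them has size at most $\frac12|\un F|$.
\end{proof}

\section{The data structure}
\label{sec:ds}
We work with rooted trees whose nodes have \emph{levels}.
The leaves have level $0$ and hold distinct elements, and the children of a node of level $i$ have level $i-1$.
The \emph{cluster} $U_t$ of a node $t$ is the set of elements in the leaves below it.
A node stores its level, its parent, its list of children, and a record.
We call $t$ \emph{good} if every descendant $s$ of $t$ stores the record of $U_s$ and satisfies
\begin{enumerate}[label=(G\arabic*),noitemsep,leftmargin=3.5em]
\item $U_s$ is well-linked,
\item $|U_s|\le2^{\lvl(s)}$, and
\item $s$ has at most $\Delta$ children.
\end{enumerate}
A \emph{hierarchy} is a tree whose root is good, has level $L$, and has cluster $U$.
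We identify a set of good nodes with disjoint clusters with the packing of these clusters.
This section proves the following.

\begin{lemma}
\label{lem:main}
A hierarchy can be maintained so that the initialization and the first $q$ updates take total time $2^{\OO(k)}(n+q\log n)$.
If a node $t$ is in the hierarchy both before and after an update, then the update changes neither the subtree of $t$ nor the boundary of any subset of $U_t$.
\end{lemma}

Our two procedures use only two operations on trees.
They \emph{discard} a parentless node, which leaves its children parentless, and they \emph{create} a node, either as a leaf or on top of some parentless nodes.
The record of a new leaf is computed directly, and that of any other new node from the records of its children.

\subsection{Reducing the degree}
The first procedure puts a good node on top of a packing that may have too many blocks.

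\medskip
\noindent$\Build(F)$:
\begin{enumerate}[noitemsep,topsep=2pt]
\item While $|F|>\Delta$:
\begin{enumerate}[noitemsep,topsep=0pt]
\item Find $Q\subseteq F$ by Lemma~\ref{lem:light}, and let $C$ be the set of all children of the nodes in $Q$.
\item Discard the nodes of $Q$, and replace them in $F$ by the single node $\Build(C)$.
\end{enumerate}
\item Create a node whose set of children is $F$, and return it.
\end{enumerate}

\begin{lemma}
\label{lem:build}
Let $F$ be a well-linked packing of parentless good nodes of level $i-1$, with $1\le|F|\le\Delta^2$ and $|\un F|\le2^i$.
Then $\Build(F)$ returns a good node of level $i$ with cluster $\un F$.
Each call in its recursion takes time $2^{\OO(k)}$, not counting the calls that it makes.
\end{lemma}
\begin{proof}
We use induction on $i$, and check that an iteration of the loop preserves the assumptions on $F$.
In an iteration we have $2^i\ge|\un F|\ge|F|>2$, so $i\ge2$ and the nodes of $Q$ are not leaves.
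Thus $C$ is a packing of good nodes of level $i-2$ with $\un C=\un Q$.
By Lemma~\ref{lem:light} and~(G3), it is well-linked, $|C|\le\Delta|Q|\le\Delta^2$, and $|\un C|\le2^{i-1}$.
By induction, $\Build(C)$ is a good node of level $i-1$ with cluster $\un Q$.
So the iteration keeps $\un F$ unchanged and decreases $|F|$.
After fewer than $\Delta^2$ iterations, each taking time $2^{\OO(k)}$, we have $|F|\le\Delta$, and the node created in step~2 is good.
\end{proof}

\subsection{Inserting and deleting edges}
\label{sec:update}
Suppose that the edge $e=\{u,v\}$ is inserted or deleted.
We first update $d_U(u)$ and $d_U(v)$.
For an insertion, we also attach to the root a path of new nodes of levels $L-1,\dots,0$, whose leaf holds $e$.
In both cases the tree now has leaves for $\{u\}$, $\{v\}$, and $e$.
We mark their at most $3(L+1)$ ancestors as \emph{dirty}, and call the other nodes \emph{clean}.
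From here on, $U$, boundaries, and goodness refer to the new graph.
In particular, a deleted edge belongs to no cluster, so a dirty node may have an empty cluster.

\begin{lemma}
\label{lem:clean}
If $t$ is clean, then no subset of $U_t$ has changed its boundary, and $t$ is still good.
Moreover, every node $t$ satisfies $\lambda(U_t)\le w+2$ and $|U_t|\le2^{\lvl(t)}$.
\end{lemma}
\begin{proof}
Let $t$ be clean and $X\subseteq U_t$.
Both $\{u\}$ and $\{v\}$ lie in $U\setminus X$, so adding or removing $e$ does not change $V(U\setminus X)$.
Hence $\partial X$ is unchanged.
It follows that the clusters below $t$ keep their records and remain well-linked.

The nodes of the attached path have cluster $\{e\}$, which satisfies both bounds.
Any other node had a boundary of size at most $w$ by Lemma~\ref{lem:bound}, and only $u$ and $v$ can have entered it.
Among these nodes only the root can have gained an element, and $|U|\le2^L$.
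\end{proof}

We finish the update by applying the following procedure to the root.

\medskip
\noindent$\Repair(t)$:
\begin{enumerate}[noitemsep,topsep=2pt]
\item If $t$ is clean, return $\{t\}$. Otherwise discard $t$.
\item If $t$ was the leaf of a deleted edge, return $\emptyset$.
If it was any other leaf, create a leaf $t'$ with the same element and return $\{t'\}$.
\item Let $F$ be the union of the sets $\Repair(c)$ over the former children $c$ of $t$. If $F=\emptyset$, return $\emptyset$.
\item Partition $F$ into well-linked packings $F_1,\dots,F_m$ by Lemma~\ref{lem:tree}(b), and return\\ $\{\Build(F_1),\dots,\Build(F_m)\}$.
\end{enumerate}

\begin{lemma}
\label{lem:repair}
$\Repair(t)$ returns at most $2^{\lambda(U_t)}$ good nodes of level $\lvl(t)$ whose clusters partition~$U_t$.
It takes time $2^{\OO(k)}$, not counting the calls that it makes.
\end{lemma}
\begin{proof}
We use induction on the level.
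The claim holds in step~1 by Lemma~\ref{lem:clean}, and it is immediate when we return in step~2 or~3.
In step~4, the induction hypothesis shows that $F$ is a packing of good nodes of level $\lvl(t)-1$ with $\un F=U_t$.
Counting the attached path, $t$ had at most $\Delta+1$ children.
So Lemma~\ref{lem:clean} gives
\[
|F|\le(\Delta+1)\,2^{w+2}\le(\Delta+1)(\Delta-1)<\Delta^2,\qquad \lambda(F)\le w+2\le2w,\qquad |\un F|\le2^{\lvl(t)}.
\]
By Lemma~\ref{lem:tree}, the partition is found in time $2^{\OO(k)}$ and has $m\le2^{\lambda(U_t)}$ parts.
Lemma~\ref{lem:build} applies to each part.
\end{proof}

Since $\lambda(U)=0$, the call at the root returns exactly one node, and this node is the root of a hierarchy for the new graph.

\subsection{Putting the data structure together}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
In the edgeless graph every boundary is empty, so every set is well-linked.
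We start with the $n$ leaves and form each next level by pairing up the nodes of the previous one, giving a leftover node a parent of its own.
Level $i$ has $\lceil n/2^i\rceil$ nodes, so this builds a hierarchy with $\OO(n)$ nodes in time $\OO(n)$.

Updates are handled as in Section~\ref{sec:update}.
To find the three leaves in time $\OO(\log n)$, we index the leaves of vertices by an array and those of edges by a balanced search tree.
No other leaves are discarded or created by the update.
All dirty nodes are discarded, so a node that survives the update is clean, and Lemma~\ref{lem:clean} applies to it.
Its subtree is intact because only parentless nodes are discarded.

It remains to bound the time.
Let $b$ be the total number of calls that $\Build$ makes to itself.
Each of them creates one node, in its step~2.
Let $a$ be the number of all other nodes ever created.
An update contributes to $a$ at most $L$ nodes for the attached path and at most $2^{w+2}$ nodes for each dirty node, so $a\le\OO(n)+2^{\OO(k)}q\log n$.
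Each of the $b$ calls directly follows the discarding of $|Q|\ge2$ nodes, and no node is discarded twice.
Hence
\[
2b\le a+b,\qquad\text{that is,}\qquad b\le a .
\]
So $\Build$ is called at most $2a$ times in total.
The procedure $\Repair$ is called only on dirty nodes and their children, which is $2^{\OO(k)}\log n$ times per update.
By Lemmas~\ref{lem:build} and~\ref{lem:repair}, every call costs $2^{\OO(k)}$.
\end{proof}

\section{From hierarchies to tree decompositions}
\label{sec:td}
We associate a binary tree $T_t$ with each node $t$ of the hierarchy.
If $t$ is a leaf, then $T_t$ is a single node holding the element of $t$.
Otherwise, we take a splitting tree of the packing of the children of $t$, and replace each of its leaves $\{c\}$ by $T_c$.
In particular, $T_t=T_c$ if $c$ is the only child of $t$.

Let $T$ be the tree associated with the root.
For a node $x$ of $T$, let $U_x$ be the set of elements in the leaves below $x$, and put
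\[
\bag(x)=\begin{cases}
V(U_x)&\text{if $x$ is a leaf,}\\
\partial U_y\cup\partial U_z&\text{if $x$ has children $y$ and $z$.}
\end{cases}
\]

\begin{lemma}
\label{lem:td}
For any choice of the splitting trees, $(T,\bag)$ is a tree decomposition of $G$ of width at most $9\,\tw(G)+8$ and depth at most $\Delta L$.
If $x$ is a leaf then $\edges(x)=\emptyset$, and if $x$ has children $y$ and $z$ then $\edges(x)=(I(U_y)\cup I(U_z))\setminus I(U_x)$.
\end{lemma}
\begin{proof}
Every vertex and every edge lies in the bag of a leaf.
Fix a vertex $v$, and let $R$ be the smallest subtree of $T$ that includes all leaves whose elements contain $v$.
The tree edge above a node $y$ belongs to $R$ exactly when $v\in\partial U_y$.
An internal node of $T$ belongs to $R$ exactly when an edge to one of its children does.
So the nodes with $v$ in their bag are the nodes of $R$, and $(T,\bag)$ is a tree decomposition.

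A path from the root of $T$ to a leaf passes through $L$ splitting trees with at most $\Delta$ leaves each, which bounds the depth.
The roots of these splitting trees are well-linked, so Lemmas~\ref{lem:bound} and~\ref{lem:tree}(a) give $\lambda(U_x)\le6\,\tw(G)+6$ for all $x$.
The bag of a leaf has at most two vertices.
If $x$ has children $y$ and $z$, then by~\eqref{eq:two}
\[
|\bag(x)|\le\tfrac12\bigl(\lambda(U_x)+\lambda(U_y)+\lambda(U_z)\bigr)\le9\,\tw(G)+9 .
\]

For the last claim, note that $\partial U_x\subseteq\bag(x)\subseteq V(U_x)$ for every $x$, and that $V(U_y)\cap\bag(x)=\partial U_y$ whenever $y$ is a child of $x$.
So a non-root node $x$ shares exactly $\partial U_x$ with the bag of its parent, while $\partial U_x=\emptyset$ at the root.
Thus $\edges(x)$ consists of the edges contained in $\bag(x)$ but not in $\partial U_x$.
A leaf has no such edge, because $\partial\{f\}=f$ for every edge $f$.
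If $x$ has children $y$ and $z$, then such an edge $f$ has an end in $V(U_x)\setminus\partial U_x$, so $f\in U_x$, say $f\in U_y$.
Its ends lie in $V(U_y)\cap\bag(x)=\partial U_y$, so $f\in I(U_y)\setminus I(U_x)$.
Conversely, every edge of $(I(U_y)\cup I(U_z))\setminus I(U_x)$ is contained in $\bag(x)$ and not in $\partial U_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We maintain the hierarchy of Lemma~\ref{lem:main}, the tree $T$, and a pointer from each node $t$ of the hierarchy to the root of $T_t$.
Each node $x$ of $T$ stores the record of $U_x$, the sets $\bag(x)$ and $\edges(x)$, and its state if an automaton is given.

Suppose that $t$ survives an update.
By Lemma~\ref{lem:main}, its subtree and the boundaries of all subsets of $U_t$ are unchanged.
The splitting trees used for $T_t$ are therefore still splitting trees in the new graph.
The records and bags in $T_t$ remain correct, as do the sets $\edges(x)$ by Lemma~\ref{lem:td}, and hence so do the states.
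We leave $T_t$ as it is.

It remains to process the new nodes of the hierarchy; at the initialization, these are all of its nodes.
The ancestors of a new node are new, so a search from the root visits all new nodes, and we process them in post-order.
For a new leaf $t$, we create the single node of $T_t$.
For any other new node $t$, we compute a splitting tree of its children by Lemma~\ref{lem:tree}(c) and attach the existing trees $T_c$ by pointers.
This adds fewer than $\Delta$ nodes to $T$.
We compute their records, bags, edge sets, and states from the bottom up, using Lemma~\ref{lem:td} for the edge sets.
These nodes are deleted when $t$ is discarded.

Lemma~\ref{lem:td}, applied to the current graph, gives the bounds on width and depth.
We spend time $2^{\OO(k)}$, or $2^{\OO(k)}\tau(9k+8)$ with an automaton, for each node created in the hierarchy.
By Lemma~\ref{lem:main} there are at most $2^{\OO(k)}(n+q\log n)$ such nodes.
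\end{proof}

\section{Conclusions}
\label{sec:concl}
We have shown that splitting and fusing nodes on fixed levels is enough for dynamic treewidth in logarithmic amortized time.
We end with some remarks that the proof does not depend on.

\paragraph{Relation to the splay potential.}
Let $c(t)$ be the number of children of $t$.
A hierarchy has exactly $L+1+\sum_t(c(t)-1)\cdot\lvl(t)$ nodes, where the sum is over the internal nodes.
The main potential of~\cite{Kor25} is $\sum_t(c(t)-1)\log|U_t|$.
Our node count can thus be read as an integer version of that potential, with the level in place of $\log|U_t|$.

\paragraph{Space.}
The tree decomposition has $2|U|-1$ nodes.
Because of nodes with one child, the hierarchy behind it may be larger by a factor of $\OO(\log n)$.
Space is not part of Theorem~\ref{thm:main}, but this factor can be avoided: all nodes on a non-branching path have the same cluster, so the path can be stored as one record with a range of levels.

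\paragraph{Future directions.}
A single call of $\Build$ can trigger many fusions, so our bound is only amortized.
The questions from~\cite{Kor25} about worst-case update time and about a smaller approximation ratio are not settled by our argument.

\end{document}
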